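\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,dsfont}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Fact}{Fact}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Probab}{\mathds{P}}
\newcommand{\Expec}{\mathds{E}\,}
\newcommand{\Var}{\mathrm{Var}\,}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathds{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\Cont}{\mathbf{C}}
\newcommand{\nl}{\bar{\lambda}}

\begin{document}
\title{A short proof of the criteria for logarithmic asymptotics of average case approximation complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_d$, $d\in\N$, be centered random elements of separable Hilbert spaces, and let $n^{X_d}(\e)$ be the least rank of a linear method that recovers $X_d$ with relative mean square error at most $\e$. A.~A.~Khartov determined when, for fixed $\e$ and a given scale $b_d\to\infty$,
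\[
\ln n^{X_d}(\e)=a_d+q(\e)b_d+o(b_d),\quad d\to\infty.
\]
He showed that for tensor products with negligible factors $q$ must come from a self-decomposable law, and for tensor degrees from a stable law. His proof rests on the general limit theory for sums of independent random variables and on regularity theorems for infinitely divisible laws.

We give a short proof that uses neither. Its core is one Taylor expansion of a characteristic function. The remainder is small relative to the main terms, so the same expansion yields both necessity and sufficiency.
\end{abstract}

\section{Introduction}
Let $X$ be a centered random element of a separable Hilbert space. A linear method of rank $n$ evaluates $n$ continuous linear functionals at $X$ and uses the results as coefficients of $n$ fixed vectors. The least rank at which the relative mean square error can be brought down to a level $\e\in(0,1)$ is the \textit{average case approximation complexity} $n^X(\e)$ (see \cite{Rit}).

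In multivariate problems one has a sequence $X_d$, $d\in\N$, where $d$ is the number of variables. Often the covariance operator of $X_d$ is a tensor product of $d$ marginal operators, as it is for the Brownian sheet. Tractability theory looks for bounds on $n^{X_d}(\e)$ that hold for all $d$ and $\e$ at once (see \cite{NovWoz}). A different question is how $n^{X_d}(\e)$ grows with $d$ when $\e$ stays fixed. M.~A.~Lifshits and E.~V.~Tulyakova \cite{LifTul} treated it for equal factors under a moment condition. A.~A.~Khartov \cite{Khart} then found criteria for the logarithmic asymptotics, both for arbitrary sequences and for tensor products, and described the possible dependence on $\e$.

The proofs in \cite{Khart} reduce the problem to weak convergence of sums of independent random variables. They then quote the Gnedenko--Kolmogorov convergence criterion \cite{GnedKolm}, the descriptions of self-decomposable and stable laws as limit laws \cite{Petr}, the absolute continuity of self-decomposable laws \cite{Zolot}, and the Hudson--Tucker theorem on zeros of infinitely divisible densities \cite{HudTuck}. The later paper \cite{KhartLim} on Gaussian kernels takes the same route. We prove Khartov's results in full without these theorems and without any statement from \cite{Khart}. Apart from elementary probability, we use only L\'evy's continuity theorem, Helly's theorems, and the equivalence of weak convergence with convergence of quantiles.

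Section 2 states the problem. Section 3 treats arbitrary random elements. Section 4 contains the principal results, which concern tensor products. Section 5 treats tensor degrees. The Appendix states the textbook facts that we use.

We write $\id(A)$ for the indicator of $A$, $\Cont(g)$ for the set of continuity points of a function $g$, and $\Rightarrow$ for weak convergence. The quantile function of a distribution function $F$ is $F^{-1}(r)=\inf\{x\in\R:F(x)\geqslant r\}$, $r\in(0,1)$. Stieltjes integrals from $\tau$ to $\tau'$ include $\tau'$ and exclude $\tau$. Unless another variable is shown, limits are taken as $d\to\infty$.

\section{Definitions and setting of the problem}
Let $X_d$ be a centered random element of a separable Hilbert space $H_d$ with $0<\Expec\|X_d\|^2<\infty$. The complexity $n^{X_d}(\e)$ is the least $n\in\N$ for which some $\psi_m\in H_d$ and $l_m\in H_d^*$ satisfy
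\[
\Expec\Bigl\|X_d-\sum_{m=1}^n l_m(X_d)\psi_m\Bigr\|^2\leqslant\e^2\,\Expec\|X_d\|^2.
\]
For such a random element $Z$, let $\nl^Z_1\geqslant\nl^Z_2\geqslant\ldots$ be the eigenvalues of its covariance operator divided by the trace. They are listed with multiplicity and padded with zeros if necessary, and they sum to one. Zero eigenvalues contribute nothing to any sum below. The best method of rank $n$ is the projection onto the first $n$ eigenvectors (see \cite{Rit}, \cite{WasWoz}). Hence
\begin{equation}\label{eq_n}
n^{X_d}(\e)=\min\Bigl\{n\in\N:\ \sum_{k=1}^n\nl^{X_d}_k\geqslant1-\e^2\Bigr\}.
\end{equation}

The following data are fixed throughout: real numbers $a_d$, positive numbers $b_d\to\infty$, a distribution function $G$ with characteristic function $f$, and a non-increasing function $q\colon(0,1)\to\R$ such that $q(\e)=G^{-1}(1-\e^2)$ for $\e\in\Cont(q)$. The two sides of this equality are monotone and agree on a dense set, so they have the same continuity points. The problem is to decide when
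\begin{equation}\label{eq_asymp}
\ln n^{X_d}(\e)=a_d+q(\e)b_d+o(b_d)\quad\text{for all}\quad\e\in\Cont(q).
\end{equation}

The answer is stated in terms of \textit{triplets} $(\gamma,\sigma^2,L)$. Here $\gamma\in\R$, $\sigma^2\geqslant0$, and the \textit{L\'evy spectral function} $L$ is right-continuous and non-decreasing on $(-\infty,0)$ and on $(0,\infty)$, with $L(\pm\infty)=0$ and $\int_{0<|x|\leqslant1}x^2\dd L(x)<\infty$. We say that $G$ has this triplet if $f=e^\Psi$, where
\begin{equation}\label{eq_Psi}
\Psi(t)=i\gamma t-\frac{\sigma^2t^2}{2}+\int_{x\ne0}\Bigl(e^{itx}-1-\frac{itx}{1+x^2}\Bigr)\dd L(x).
\end{equation}
The triplet is unique (Fact~\ref{f_unique}). We call it \textit{one-sided} if $L=0$ on $(-\infty,0)$, and then regard $L$ as a function on $(0,\infty)$. For a one-sided triplet and $\tau>0$ put
\begin{equation}\label{eq_gamma}
\gamma(\tau)=\gamma+\int_0^\tau\frac{x^3\dd L(x)}{1+x^2}-\int_\tau^\infty\frac{x\dd L(x)}{1+x^2}.
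\end{equation}
Then \eqref{eq_Psi} can be written as
\begin{equation}\label{eq_Psi_tau}
\Psi(t)=it\gamma(\tau)-\frac{\sigma^2t^2}{2}+\int_\tau^\infty(e^{itx}-1)\dd L(x)+\int_0^\tau(e^{itx}-1-itx)\dd L(x).
\end{equation}
The law $G$ is \textit{self-decomposable} if for every $c\in(0,1)$ there is a characteristic function $f_c$ with $f(t)=f(ct)f_c(t)$. It is \textit{stable} if every linear combination, with positive coefficients, of two independent variables with law $G$ has law $G$ up to scale and shift.

Let us indicate what comes from earlier work. Theorems 1--4 below are Theorems 1, 2, 3 and 5 of the arXiv version of \cite{Khart}, with minor additions. We do not revisit the boundedness criteria, the explicit normalizations for tensor degrees, or the examples of that paper. The variables $U_j$ of Section~4 were introduced in \cite{LifTul} and used in \cite{Khart}. The inequalities \eqref{eq_sandwich} are standard in source coding; see \cite[Theorems 2 and 3]{KontVerdu}, and \cite{Han}, \cite{Hay} for their asymptotic use.

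The statement of Lemma~\ref{lm_crit} is the case of non-negative summands in the criterion of \cite[\S25]{GnedKolm}. Truncation, centering at truncated means, and averaging of $1-\cos tx$ are classical devices from the same theory. The classical proof passes through accompanying infinitely divisible laws, a convergence theorem for such laws, and separate a priori estimates. Here Lemma~\ref{lm_exp} takes the place of all three. The first two steps in the proof of Theorem~\ref{th_limit} follow the usual argument for the class $L$ (see \cite[\S29]{GnedKolm}, \cite[\S15]{Sato}). Its last step replaces the results of \cite{HudTuck} and \cite{Zolot} by a comparison of two lengths.

\section{Complexity for general random elements}
No tensor structure is assumed in this section. Consider the distribution functions
\[
G_d(x)=\sum_{k=1}^\infty\nl^{X_d}_k\,\id\bigl(\nl^{X_d}_k\geqslant e^{-a_d-xb_d}\bigr),\quad x\in\R.
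\]

\begin{Theorem}\label{th_general}
The asymptotics \eqref{eq_asymp} holds if and only if $G_d\Rightarrow G$.
\end{Theorem}
\textbf{Proof of Theorem \ref{th_general}.}\quad Put $F_d(x)=\sum_k\nl^{X_d}_k\,\id(k\leqslant e^{a_d+xb_d})$. By \eqref{eq_n},
\[
F_d^{-1}(1-\e^2)=\bigl(\ln n^{X_d}(\e)-a_d\bigr)/b_d.
\]
So, by Fact~\ref{f_quant}, \eqref{eq_asymp} says exactly that $F_d\Rightarrow G$. For all $x\in\R$ and $h>0$ we have
\begin{equation}\label{eq_sandwich}
G_d(x)\leqslant F_d(x)\leqslant G_d(x+h)+e^{-hb_d}.
\end{equation}
The first inequality follows from $\nl^{X_d}_k\leqslant1/k$. For the second, at most $e^{a_d+xb_d}$ terms are counted in $F_d(x)$ but not in $G_d(x+h)$, and each is less than $e^{-a_d-(x+h)b_d}$. Since $e^{-hb_d}\to0$ for every $h>0$, \eqref{eq_sandwich} shows that $F_d\Rightarrow G$ if and only if $G_d\Rightarrow G$.\quad$\Box$

\section{Complexity for tensor products}
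Now let $X_d=\otimes_{j=1}^dX_{1,j}$. This means that the covariance operator of $X_d$ is the tensor product of those of given random elements $X_{1,1},\ldots,X_{1,d}$. Write $\nl_{j,k}=\nl^{X_{1,j}}_k$. The normalized eigenvalues of $X_d$ are then the products $\nl_{1,k_1}\cdots\nl_{d,k_d}$. As in \cite{Khart}, we assume that every single factor is negligible:
\begin{equation}\label{eq_U}
\lim_{d\to\infty}\max_{j\leqslant d}\sum_{k=1}^\infty\nl_{j,k}\,\id\bigl(\nl_{j,k}<e^{-\tau b_d}\bigr)=0\quad\text{for all}\quad\tau>0.
\end{equation}

\subsection{The form of the limit}
\begin{Theorem}\label{th_limit}
Suppose that \eqref{eq_U} and \eqref{eq_asymp} hold. Then $G$ is self-decomposable and has a one-sided triplet $(\gamma,\sigma^2,L)$. The functions $L$ and $q$ are continuous. If $G$ is non-degenerate, then $b_{d+1}/b_d\to1$.
\end{Theorem}

We need two lemmas on sums. For each $d$, let $Y_{d,j}$ be finitely many independent non-negative random variables such that
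\begin{equation}\label{eq_null}
\max_j\Probab(Y_{d,j}>\tau)\to0\quad\text{for all}\quad\tau>0.
\end{equation}
Let $A_d\in\R$, and let $f_d$ be the characteristic function of $S_d=\sum_jY_{d,j}-A_d$. For $\tau>0$ put $m_{d,j}(\tau)=\Expec[Y_{d,j}\id(Y_{d,j}\leqslant\tau)]$ and
\begin{gather*}
\gamma_d(\tau)=\sum_jm_{d,j}(\tau)-A_d,\qquad
\sigma_d^2(\tau)=\sum_j\Var\bigl[Y_{d,j}\id(Y_{d,j}\leqslant\tau)\bigr],\\
L_d(\tau)=-\sum_j\Probab(Y_{d,j}>\tau).
\end{gather*}
Since $m_{d,j}(\tau)\leqslant h+\tau\Probab(Y_{d,j}>h)$ for every $h>0$, we have $\max_jm_{d,j}(\tau)\to0$.

\begin{Lemma}\label{lm_exp}
Fix $\tau,T>0$. For large $d$ the function $f_d$ has a continuous logarithm $\Psi_d$ on $[-T,T]$ with $\Psi_d(0)=0$, and
\begin{equation}\label{eq_exp}
\Psi_d(t)=it\gamma_d(\tau)-\frac{t^2}{2}\,\sigma_d^2(\tau)+\int_\tau^\infty(e^{itx}-1)\dd L_d(x)+R_d(t),
\end{equation}
where, uniformly in $|t|\leqslant T$,
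\[
|R_d(t)|\leqslant\frac{\tau|t|^3}{6}\,\sigma_d^2(\tau)+o(1)\bigl(\sigma_d^2(\tau)+|L_d(\tau)|\bigr).
\]
\end{Lemma}
\textbf{Proof of Lemma \ref{lm_exp}.}\quad Consider one summand $Y=Y_{d,j}$. Let $\xi=Y\id(Y\leqslant\tau)$ and
\[
m=\Expec\xi,\quad v=\Var\xi,\quad p=\Probab(Y>\tau),\quad w=\Expec\bigl[(e^{itY}-1)\id(Y>\tau)\bigr].
\]
Then $|w|\leqslant2p$ and $v\leqslant\tau m$, and $m$, $v$, $p$ tend to zero uniformly in $j$. Since $\Expec e^{itY}=\Expec e^{it\xi}+w$, we have
\[
\Expec e^{itY}=e^{itm}(1+u),\quad\text{where}\quad u=\bigl(\Expec e^{it(\xi-m)}-1\bigr)+e^{-itm}w.
\]
Taylor's formula and the bound $|\xi-m|\leqslant\tau$ give
\[
|u|\leqslant\frac{t^2v}{2}+2p,\qquad\Bigl|u+\frac{t^2v}{2}-w\Bigr|\leqslant\frac{\tau|t|^3v}{6}+2|t|mp.
\]
Thus $u\to0$, and $|\ln(1+u)-u|\leqslant|u|^2=o(1)(v+p)$, uniformly in $j$ and $|t|\leqslant T$. Also $2|t|mp=o(1)p$. Summing $itm+\ln(1+u)$ over $j$ and subtracting $itA_d$, we get \eqref{eq_exp}.\quad$\Box$

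\medskip
The logarithm $\Psi_d$ is determined by $f_d$, so it does not depend on $\tau$. Note that Lemma~\ref{lm_exp} assumes no bound on $\sigma_d^2(\tau)$ or $L_d(\tau)$. This is what allows us to use it in both directions.

\begin{Lemma}\label{lm_crit}
The laws of $S_d$ converge weakly to $G$ if and only if $G$ has a one-sided triplet $(\gamma,\sigma^2,L)$ such that, with $\tau$ ranging over $\Cont(L)$,
\begin{equation}\label{eq_crit}
L_d(\tau)\to L(\tau),\qquad\gamma_d(\tau)\to\gamma(\tau),\qquad\lim_{\tau\to0}\varlimsup_{d\to\infty}|\sigma_d^2(\tau)-\sigma^2|=0.
\end{equation}
\end{Lemma}
\textbf{Proof of Lemma \ref{lm_crit}.}\quad \textit{Sufficiency.} Let \eqref{eq_crit} hold for some one-sided triplet, and fix $t$. For small $\tau\in\Cont(L)$ we have $\varlimsup\sigma_d^2(\tau)\leqslant\sigma^2+1$, and the integral in \eqref{eq_exp} converges by Fact~\ref{f_helly}. Subtracting \eqref{eq_Psi_tau} from \eqref{eq_exp}, we obtain
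\[
\varlimsup_{d\to\infty}|\Psi_d(t)-\Psi(t)|\leqslant\frac{t^2}{2}\varlimsup_{d\to\infty}|\sigma_d^2(\tau)-\sigma^2|+\frac{\tau|t|^3}{6}(\sigma^2+1)+\frac{t^2}{2}\int_0^\tau x^2\dd L(x).
\]
The right side tends to zero with $\tau$. Hence $f_d\to e^\Psi$, and Fact~\ref{f_levy} applies.

\textit{Necessity.} Let the laws of $S_d$ converge to $G$. Fix $\tau>0$ and take $\delta\in(0,1/\tau]$ so small that $|f-1|<1/2$ on $[0,\delta]$. On this interval $f_d\to f$ uniformly, so $\Psi_d$ converges uniformly to the principal logarithm $\ln f$. Put $\eta(\delta)=\max_{[0,\delta]}|\ln f|$. Take real parts in \eqref{eq_exp}, use $\tau t^3\leqslant t^2$, and average over $t\in[0,\delta]$. This gives
\[
\frac{\delta^2}{9}\,\sigma_d^2(\tau)+\int_\tau^\infty\Bigl(1-\frac{\sin\delta x}{\delta x}\Bigr)\dd L_d(x)\leqslant\eta(\delta)+o(1)\bigl(1+\sigma_d^2(\tau)+|L_d(\tau)|\bigr).
\]
The integrand is bounded below on $(\tau,\infty)$ by a positive constant. So the left side is at least a fixed positive multiple of $\sigma_d^2(\tau)+|L_d(\tau)|$, and this sum must be bounded in $d$. By \eqref{eq_exp} with $t=\delta$, the sequence $\gamma_d(\tau)$ is bounded too. Moreover, the integrand is at least $1/2$ for $x\geqslant2/\delta$. Therefore
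\begin{equation}\label{eq_tight}
\varlimsup_{d\to\infty}|L_d(2/\delta)|\leqslant2\eta(\delta)\to0,\quad\delta\to0.
\end{equation}

By Fact~\ref{f_helly}, every subsequence contains a further one along which $L_d\to L$ on $\Cont(L)$, for some non-decreasing right-continuous $L$. By \eqref{eq_tight}, $L(\infty)=0$. We may also assume that $\gamma_d(\tau_0)$ and $\sigma_d^2(\tau_0)$ converge at one point $\tau_0\in\Cont(L)$. For $\tau<\tau'$ in $\Cont(L)$ we have, along this subsequence,
\begin{align*}
\gamma_d(\tau')-\gamma_d(\tau)&=\int_\tau^{\tau'}x\dd L_d(x)\to\int_\tau^{\tau'}x\dd L(x),\\
\sigma_d^2(\tau')-\sigma_d^2(\tau)&=\int_\tau^{\tau'}x^2\dd L_d(x)-\sum_j\bigl(m_{d,j}(\tau')^2-m_{d,j}(\tau)^2\bigr)\to\int_\tau^{\tau'}x^2\dd L(x),
\end{align*}
because the last sum lies between $0$ and $2\max_jm_{d,j}(\tau')\cdot(\gamma_d(\tau')-\gamma_d(\tau))$. So $\gamma_d$ and $\sigma_d^2$ converge everywhere on $\Cont(L)$. The limit of $\sigma_d^2$ is non-negative and has increments $\int x^2\dd L$. Hence $\int_0^1x^2\dd L<\infty$, and this limit is $\sigma^2+\int_0^\tau x^2\dd L$ for some $\sigma^2\geqslant0$. The limit of $\gamma_d$ has the same increments as the function \eqref{eq_gamma}, so it equals $\gamma(\tau)$ for a suitable $\gamma$.

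Thus \eqref{eq_crit} holds along the subsequence, and the first part of the proof shows that $(\gamma,\sigma^2,L)$ is the triplet of $G$. As the triplet is unique, the three limits do not depend on the subsequence. They therefore hold along the whole sequence, which gives \eqref{eq_crit}.\quad$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{th_limit}.}\quad Let $\kappa_j$, $j\in\N$, be independent random indices with $\Probab(\kappa_j=k)=\nl_{j,k}$, and put $U_j=-\ln\nl_{j,\kappa_j}\geqslant0$. The multi-index $(\kappa_1,\ldots,\kappa_d)$ selects each product $\nl_{1,k_1}\cdots\nl_{d,k_d}$ with probability equal to that product. So $G_d$ is the distribution function of
\begin{equation}\label{eq_S}
S_d=(U_1+\ldots+U_d-a_d)/b_d,
\end{equation}
and \eqref{eq_U} is the condition \eqref{eq_null} for $Y_{d,j}=U_j/b_d$. By Theorem~\ref{th_general} and Lemma~\ref{lm_crit}, $G$ has a one-sided triplet. In particular, $f$ has no zeros. Also $f_d\to f$ uniformly on bounded intervals. For degenerate $G$ all the claims are trivial, so let $G$ be non-degenerate.

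\textit{1. The ratio $r_d=b_d/b_{d+1}$ tends to one.} Since $U_{d+1}/b_{d+1}\to0$ in probability, we have $|f_{d+1}(t)|-|f_d(r_dt)|\to0$ uniformly on bounded intervals. If $r_d\not\to1$, then along a subsequence either $r_d$ or $1/r_d$ tends to some $r\in[0,1)$. In the second case replace $t$ by $t/r_d$. In both cases we get $|f(t)|=|f(rt)|$ for all $t$. Iteration gives $|f|\equiv1$, which is impossible for non-degenerate $G$.

\textit{2. The law $G$ is self-decomposable.} Fix $c\in(0,1)$. For large $d$, let $m=m(d)$ be the largest index below $d$ with $b_m\leqslant cb_d$. Then $m\to\infty$ and $b_m\leqslant cb_d<b_{m+1}$, so $b_m/b_d\to c$ by step~1. The variable
\[
S_d'=S_d-(b_m/b_d)S_m=(U_{m+1}+\ldots+U_d-a_d+a_m)/b_d
\]
is independent of $S_m$. Its characteristic function $f_d(t)/f_m(tb_m/b_d)$ tends to the continuous function $f_c(t)=f(t)/f(ct)$. By Fact~\ref{f_levy}, $f_c$ is the characteristic function of a law $G_c$.

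\textit{3. The function $L$ is continuous.} By Lemma~\ref{lm_crit} applied to $S_d'$, the law $G_c$ has a triplet, say with spectral function $L_c$. Uniqueness of triplets gives $L(x)=L(x/c)+L_c(x)$. A jump of $L$ at $x$ would thus force a jump at $cx$ for every $c\in(0,1)$. But a monotone function has only countably many jumps.

\textit{4. The function $q$ is continuous.} Otherwise $G^{-1}$ has a jump, so the support $\Sigma$ of $G$ contains two points $u<v$ and nothing between them. As $c\uparrow1$ we have $f_c\to1$, so we can choose points $y_c\to0$ in the supports of the laws $G_c$. The identity $f(t)=f(ct)f_c(t)$ implies $c\Sigma+y_c\subset\Sigma$. For $c$ close to one, $cu+y_c<v$ and $cv+y_c>u$. Both points lie in $\Sigma$, so in fact $cu+y_c\leqslant u$ and $cv+y_c\geqslant v$. Subtraction gives $c(v-u)\geqslant v-u$, a contradiction.\quad$\Box$

\subsection{The criterion}
In \cite{Khart} the next theorem is stated for self-decomposable $G$. This need not be assumed, since by Theorem~\ref{th_limit} it follows from the asymptotics. For $N\in\N\cup\{\infty\}$ and $p\in\{1,2\}$ put
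\[
M^{j}_{p,N}(x)=\sum_{k=1}^N|\ln\nl_{j,k}|^p\,\nl_{j,k}\,\id\bigl(\nl_{j,k}\geqslant e^{-x}\bigr),\quad x\geqslant0.
\]

\begin{Theorem}\label{th_crit}
Suppose that \eqref{eq_U} holds, that $G$ has a one-sided triplet $(\gamma,\sigma^2,L)$, and that $q(\e)=G^{-1}(1-\e^2)$ on $(0,1)$. Let $N=\infty$, or let $N\in\N$ satisfy $\sum_{j=1}^\infty\sum_{k>N}\nl_{j,k}<\infty$. Then
\begin{equation}\label{eq_asymp_all}
\ln n^{X_d}(\e)=a_d+q(\e)b_d+o(b_d)\quad\text{for all}\quad\e\in(0,1)
\end{equation}
if and only if the following three conditions hold, with $\gamma(\tau)$ given by \eqref{eq_gamma}:
\begin{align*}
\mathrm{(A)}\quad&\lim_{d\to\infty}\sum_{j=1}^d\sum_{k=1}^N\nl_{j,k}\,\id\bigl(\nl_{j,k}<e^{-xb_d}\bigr)=-L(x)\quad\text{for all}\quad x>0;\\
\mathrm{(B)}\quad&\lim_{d\to\infty}\frac1{b_d}\Bigl(\sum_{j=1}^dM^j_{1,N}(\tau b_d)-a_d\Bigr)=\gamma(\tau)\quad\text{for all}\quad\tau>0;\\
\mathrm{(C)}\quad&\lim_{\tau\to0}\varlimsup_{d\to\infty}\frac1{b_d^2}\sum_{j=1}^d\Bigl(M^j_{2,N}(\tau b_d)-M^j_{1,N}(\tau b_d)^2\Bigr)=\sigma^2,\ \text{and likewise with }\varliminf_{d\to\infty}.
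\end{align*}
\end{Theorem}
\textbf{Proof of Theorem \ref{th_crit}.}\quad Take $Y_{d,j}=U_j\id(\kappa_j\leqslant N)/b_d$, $j\leqslant d$, and $A_d=a_d/b_d$. These variables satisfy \eqref{eq_null}, and the expressions under the limits in (A), (B), (C) are exactly $-L_d(x)$, $\gamma_d(\tau)$, $\sigma_d^2(\tau)$. Since $\sum_j\Probab(\kappa_j>N)<\infty$, the Borel--Cantelli lemma shows that $W=\sum_{j=1}^\infty U_j\id(\kappa_j>N)$ is almost surely finite. The sum $\sum_jY_{d,j}-A_d$ differs from \eqref{eq_S} by at most $W/b_d\to0$. So, by Theorem~\ref{th_general} and Lemma~\ref{lm_crit}, \eqref{eq_asymp} is equivalent to \eqref{eq_crit} for this array.

If (A)--(C) hold, then \eqref{eq_asymp} follows, and $\Cont(q)=(0,1)$ by Theorem~\ref{th_limit}. This is \eqref{eq_asymp_all}. Conversely, if \eqref{eq_asymp_all} holds, then \eqref{eq_crit} follows, and $\Cont(L)=(0,\infty)$ by Theorem~\ref{th_limit}. This is (A)--(C).\quad$\Box$

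\section{Complexity for tensor degrees}
Finally, let all factors have the same covariance operator, so that $X_d=X^{\otimes d}$. The variables $U_j$ are then identically distributed, and \eqref{eq_U} holds automatically because $b_d\to\infty$.

\begin{Theorem}\label{th_stable}
If \eqref{eq_asymp} holds, then $G$ is stable. If, in addition, $G$ is non-degenerate, then $b_{d+1}/b_d\to1$, and $G$ is either normal or has a one-sided triplet $(\gamma,0,L)$ with $L(x)=-\rho x^{-\alpha}$, $x>0$, for some $\alpha\in(0,2)$ and $\rho>0$.
\end{Theorem}
The laws of the last kind are denoted by $S_{\alpha,\rho,1,\mu}$ in \cite{Khart}.\footnote{In Theorem 5 of the arXiv version the limit of $b_{d+1}/b_d$ is misprinted as $\infty$; the proof given there yields $1$.}

\medskip
\noindent\textbf{Proof of Theorem \ref{th_stable}.}\quad We may assume that $G$ is non-degenerate. Theorem~\ref{th_limit} gives $b_{d+1}/b_d\to1$ and a one-sided triplet with continuous $L$. Fix $c\in(0,1)$, take $m=m(d)$ from step 2 of its proof, and pass to a subsequence on which $m/d\to\theta$. Since the $U_j$ are identically distributed, $|f_m(tb_m/b_d)|=|f_d(t)|^{m/d}$. Hence $\ln|f(ct)|=\theta\ln|f(t)|$. The function $\ln|f|$ has the form \eqref{eq_Psi}, with the same $\sigma^2$ and with the symmetrization of $\mathrm{d}L$ in place of $\mathrm{d}L$. So Fact~\ref{f_unique} gives
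\[
c^2\sigma^2=\theta\sigma^2,\qquad L(x/c)=\theta L(x)\quad\text{for all}\quad x>0,
\]
where $\theta$ depends on $c$.

If $L\equiv0$, then $G$ is normal, and we set $\alpha=2$. Otherwise $L(x_0)<0$ for some $x_0$. Then $\theta=L(x_0)/L(cx_0)>0$, and so $L(x_0/c)<0$. As $c$ is arbitrary, $L<0$ on $(0,\infty)$. The increment of the continuous function $u\mapsto\ln|L(e^u)|$ over an interval depends only on the length of the interval. This function is therefore affine, that is, $L(x)=-\rho x^{-\alpha}$. The conditions $L(\infty)=0$ and $\int_0^1x^2\dd L<\infty$ force $0<\alpha<2$. Thus $\theta=c^\alpha\ne c^2$, and $\sigma^2=0$.

In either case, let $Z$ and $Z'$ be independent with law $G$, and let $s,s'>0$. The triplets of $sZ+s'Z'$ and $(s^\alpha+{s'}^\alpha)^{1/\alpha}Z$ differ only in the first entry. Hence $G$ is stable.\quad$\Box$

\section{Appendix}
Fact~\ref{f_quant} is \cite[Lemma 21.2]{Vaart}. For Facts~\ref{f_levy} and~\ref{f_helly}, see Chapters XV and VIII of \cite{Fell}.

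\begin{Fact}\label{f_quant}
For distribution functions $F_d$ and $F$, we have $F_d\Rightarrow F$ if and only if $F_d^{-1}(r)\to F^{-1}(r)$ for all $r\in\Cont(F^{-1})$.
\end{Fact}

\begin{Fact}[L\'evy]\label{f_levy}
Weak convergence of laws implies convergence of their characteristic functions, uniformly on bounded intervals. Conversely, if characteristic functions converge pointwise to a continuous function, then the limit is a characteristic function and the laws converge weakly to the corresponding law.
\end{Fact}

\begin{Fact}[Helly]\label{f_helly}
Let $L_d$ be non-decreasing right-continuous functions on $(0,\infty)$, bounded in $d$ at each point. Then a subsequence converges on $\Cont(L)$ to a non-decreasing right-continuous function $L$. Along any such subsequence, $\int_\tau^{\tau'}g\dd L_d\to\int_\tau^{\tau'}g\dd L$ for bounded continuous $g$ and $\tau<\tau'$ in $\Cont(L)$. If $L_d(\infty)=L(\infty)=0$, one may also take $\tau'=\infty$.
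\end{Fact}

\begin{Fact}\label{f_unique}
The function $\Psi$ in \eqref{eq_Psi} determines the triplet $(\gamma,\sigma^2,L)$, and so does $e^\Psi$.
\end{Fact}
The standard proof is short. The function $e^\Psi$ determines its continuous logarithm $\Psi$, and
\[
\Psi(t)-\frac12\int_{-1}^1\Psi(t+s)\dd s=\frac{\sigma^2}{6}+\int_{x\ne0}e^{itx}\Bigl(1-\frac{\sin x}{x}\Bigr)\dd L(x).
\]
The right side is the Fourier transform of a finite measure. This measure determines $\sigma^2$ and $L$, and then \eqref{eq_Psi} determines $\gamma$.

\noindent\textit{Keywords and phrases}: average case approximation complexity, tensor products, logarithmic asymptotics, self-decomposable laws, stable laws.
\end{document}
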